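\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{Completely metrisable groups acting on cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\begin{abstract}
We study isometric actions of completely metrisable and, more generally, \v Cech-complete groups, with no assumption of continuity. For a non-elementary action with a contracting element on an arbitrary metric space, we show that either some identity neighbourhood has bounded orbits or the translation lengths are dense in a half-line. We deduce that every action on a finite-dimensional CAT(0) cube complex has a continuous amplitude function and an open locally elliptic subgroup. The one-dimensional case is Rosendal's conjecture on free products with amalgamation.
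\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An action of an abstract group has no obvious reason to respect a topology that the group happens to carry. Yet it often must do so when the topology is complete and the geometry is discrete. The first example is R.~M.~Dudley's theorem \cite{dudley} that every homomorphism from a completely metrisable or locally compact group into a free group has open kernel. In geometric terms this concerns free actions on trees. For arbitrary actions on trees, the locally compact case is due to R.~Alperin \cite{alperin}, and the problem for completely metrisable groups was given the following form.

\begin{thm}[C. Rosendal \cite{rosendal}]\label{ros}
For a completely metrisable group $G$, the following are equivalent.
\begin{enumerate}
\item Every action of $G$ without inversion on a tree has a continuous amplitude function.
\item $G$ has \emph{property (OA)}: if $G=A*_CB$ with $A,B\neq G$, then $A$, $B$ and $C$ are open.
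\end{enumerate}
\end{thm}

\begin{conj}[C. Rosendal \cite{rosendal}]\label{conj}
Property (OA) holds for all completely metrisable groups.
\end{conj}

Rosendal verified the conjecture when the elements generating a finite or non-discrete subgroup are somewhere dense. Later, K.~Slutsky \cite{slutsky} treated free products, and O.~Bogopolski and S.~M.~Corson \cite{bc} treated acylindrical actions on hyperbolic spaces. Both of these results depend on stabilisers being small. In higher dimension, P.~M\"oller and O.~Varghese \cite{mv} asked when an abstract action on a CAT(0) cube complex is continuous. They proved a theorem for locally compact groups by means of structure theory, and conjectured that a version of it holds for completely metrisable and even for \v Cech-complete groups.

We obtain such a version for cube complexes, with no hypothesis on stabilisers or on local finiteness. Recall that a group is \emph{\v Cech-complete} if it is $G_\delta$ in some compact Hausdorff space. This includes all completely metrisable and all locally compact Hausdorff groups. A group of isometries is \emph{locally elliptic} if each of its finitely generated subgroups fixes a point. The \emph{amplitude} of an isometry is its stable translation length
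$$
\|g\|=\lim_{n\to\infty}\tfrac1n\,d(o,g^no).
$$
On a cube complex, we write $\|g\|_1$ for the amplitude in the graph metric of the $1$-skeleton.

\begin{thm}\label{cube}
Let $G$ be a \v Cech-complete group acting by automorphisms on a finite-dimensional CAT(0) cube complex $X$. Then
\begin{enumerate}
\item $G$ has a finite orbit in the visual boundary $\partial X$ or an open subgroup fixing a point,
\item the amplitude $\|\cdot\|_1$ is locally constant on $G$,
\item $G$ has an open locally elliptic subgroup.
\end{enumerate}
\end{thm}

Since trees are the one-dimensional CAT(0) cube complexes, Theorems \ref{ros} and \ref{cube} give the following.

\begin{cor}
Conjecture \ref{conj} is true.
\end{cor}

The reason behind Theorem \ref{cube} is not specific to complexes. It is that a discontinuous action in the presence of negative curvature must have almost arbitrary translation lengths. All the negative curvature we need is one contracting element in general position with one of its conjugates (Definition \ref{contracting}). This holds, for example, for every action of general type on a geodesic Gromov hyperbolic space.

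\begin{thm}\label{main}
Let $G$ be a \v Cech-complete group with a non-elementary action with a contracting element on a metric space $X$. Then the following are equivalent.
\begin{enumerate}
\item There is an identity neighbourhood $U$ such that $U\cdot o$ is bounded.
\item The amplitude is bounded on some identity neighbourhood.
\item There is an identity neighbourhood $W$ such that $\{\|g\| : g\in W\}$ is not dense in any half-line $[L,\infty)$.
\end{enumerate}
In particular, (1) holds unless the amplitudes of the elements of $G$ are dense in a half-line.
\end{thm}

The exception is unavoidable, as the discontinuous actions of ${\rm SL}_2(\C)$ show. It cannot occur on a complex with finitely many isometry types of cells, or \emph{shapes}, and there we get more.

\begin{thm}\label{shapes}
Let $G$ be a \v Cech-complete group acting by automorphisms on a CAT(0) polyhedral complex $X$ with finitely many shapes, with no finite orbit in $\partial X$. Assume that $X$ is Gromov hyperbolic or that $G$ contains a contracting isometry. Then an open subgroup of $G$ fixes a point and $\|\cdot\|$ is locally constant.
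\end{thm}

Like Dudley, we solve an infinite system of equations $x_n=\Phi_n(x_{n+1})$ in $G$ and show that the lengths of the solutions are contradictory. His maps are translates of $y\mapsto y^k$. These are of no use for general actions, as a short element may have arbitrarily long elliptic roots pointing in any direction. We use instead the word
$$
(ys)^k(yt)^{l-1}y,\qquad 1\ll k\ll l,
$$
for suitable constants $s$ and $t$. This word can collapse only if $y$ and $y\inv$ \emph{both} point in known directions, and we show that this happens at most once along a solution.

Section \ref{background} contains background material. Theorem \ref{main} is proved in Section \ref{contr}, and Theorems \ref{shapes} and \ref{cube} in Section \ref{complexes}. Section \ref{further} gives some applications and describes what remains open.

\section{Isometries, complexes and complete groups}\label{background}
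\subsection{Contracting elements}
Let $G$ act by isometries on a metric space $X$ with base point $o$. We call $|g|=d(o,go)$ the \emph{length} of $g$, and note that $n\|g\|\leq|g^n|$ for $n\geq1$. The Gromov product is
$$
(p|q)=\tfrac12\big(d(o,p)+d(o,q)-d(p,q)\big),
$$
and we write $(g|h)=(go|ho)$. We shall often use that
$$
0\leq (g|h)\leq\min\{|g|,|h|\},\qquad (gh|g)\geq|g|-|h|,\qquad |gh|=|g|+|h|-2(g\inv|h).
$$

\begin{defi}\label{contracting}
An element $a\in G$ is \emph{contracting} if $\|a\|>0$ and there are a constant $C>0$ and an $\langle a\rangle$-equivariant map $\pi\colon X\to A=\langle a\rangle o$, with $\pi o=o$, such that
\begin{equation}\label{con}
d(\pi p,\pi q)\geq C\quad\Longrightarrow\quad d(p,q)\geq d(p,\pi p)+d(\pi p,q)-C.
\end{equation}
The action is \emph{non-elementary} if, for some such $a$ and $\pi$, there is $e\in G$ with $\pi(eA)$ bounded.
\end{defi}

The usual notion in a geodesic space asks that balls disjoint from an axis of $a$ have uniformly bounded nearest point projections to it. It implies that a geodesic from $p$ to $q$ passes uniformly close to the projection of $p$ once the projections of $p$ and $q$ are far enough apart (see \cite[Section 3]{bf} and \cite[Proposition 2.9]{act}). Rounding the projection to the orbit $A$ then gives \eqref{con}. So our definition covers loxodromic isometries of geodesic hyperbolic spaces, and contracting isometries of CAT(0) spaces in the sense of \cite{bf,cs}.

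In both of these settings, if $\pi(eA)$ is unbounded, then the axis of $a$ and its translate by $e$ share an endpoint at infinity. If $G$ has no finite orbit at infinity, B.~H.~Neumann's lemma provides an $e$ moving the pair of endpoints off itself. The action is then non-elementary.

\subsection{CAT(0) complexes}
Our reference is \cite{bh}. Automorphisms of a polyhedral complex are isometries that permute the cells. A CAT(0) complex with finitely many shapes is complete, so any group with bounded orbits on it fixes a point. In particular, local ellipticity passes to overgroups of finite index.

\begin{thm}[M. R. Bridson \cite{bridson}]\label{bridson}
Let $X$ be a CAT(0) complex with finitely many shapes. For every automorphism $g$ there is a point $p$ with $d(p,gp)=\|g\|$. The amplitudes of the automorphisms of $X$ form a discrete subset of $\R$.
\end{thm}

For a CAT(0) cube complex $X$, let $\overline X$ be the Roller compactification, that is, the set of consistent orientations of the hyperplanes. We need three structural results.

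\begin{thm}\label{structure}
Let a group $\Gamma$ act by automorphisms on a finite-dimensional CAT(0) cube complex $X$.
\begin{enumerate}
\item[(a)] Suppose $\Gamma$ has no finite orbit in $X\cup\partial X$. Then a finite index subgroup preserves a convex subcomplex $X_1\times\dots\times X_r$ of the cubical subdivision, together with its factors. It acts on each $X_i$ with a contracting isometry and with no finite orbit in $\partial X_i$.
\item[(b)] Suppose $\Gamma$ has no finite orbit in $\overline X$. Then a finite index subgroup preserves a finite-dimensional CAT(0) cube complex $X'$ with vertices in $\overline X$, and has no finite orbit in $X'\cup\partial X'$.
\item[(c)] Suppose $\Gamma$ has a finite orbit in $\overline X$. Then a finite index subgroup has a homomorphism to some $\Z^r$ whose kernel is locally elliptic on $X$.
\end{enumerate}
\end{thm}

Part (a) is rank rigidity, due to P.-E.~Caprace and M.~Sageev \cite[Propositions 2.6 and 3.5, Theorem 6.3]{cs}. Part (b) is due to I.~Chatterji, T.~Fern\'os and A.~Iozzi \cite[Proposition 2.26]{cfi}; see also \cite[Proposition 3.10]{fernos}. Part (c) is Theorem B.1 of Caprace's appendix to \cite{cfi}. No countability of $X$ is involved; see \cite{fioravanti} for a treatment in complete median spaces of finite rank.

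\subsection{Virtually complete groups}
Theorem \ref{structure} forces us to pass to subgroups of finite index, and these need not be closed. We therefore call a topological group $G$ \emph{virtually complete} if it is a finite index subgroup of a \v Cech-complete group $\widehat G$, with the induced topology. We then fix $\kappa\geq1$ such that $y^\kappa\in G$ for all $y\in\widehat G$. Finite index subgroups and closed subgroups of virtually complete groups are virtually complete.

\begin{lemme}\label{closure}
Let $G_1$ be a finite index subgroup of a topological group $G$, and let $K$ be an open subgroup of $G_1$. Then $\overline K$ is open in $G$ and contains $K$ with finite index.
\end{lemme}

\begin{proof}
Write $K=G_1\cap O$ with $O$ open in $G$. The closed subgroup $\overline{G_1}$ has finite index and so is open. Since $O\cap\overline{G_1}\subseteq\overline K$, the subgroup $\overline K$ is open. Finally, $\overline K\cap G_1=K$.
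\end{proof}

Completeness will be used through the Baire category theorem and the following form of Dudley's construction.

\begin{lemme}\label{nested}
Let $\widehat G$ be \v Cech-complete and let $W_0$ be a closed identity neighbourhood. Suppose continuous maps $\Phi_1,\Phi_2,\ldots\colon\widehat G\to\widehat G$ are chosen one after another. One can prescribe identity neighbourhoods $V_n$, depending only on $\Phi_1,\dots,\Phi_{n-1}$, so that, if $\Phi_n(1)\in V_n$ for all $n$, there are $x_n\in W_0$ with $x_n=\Phi_n(x_{n+1})$ for all $n$.
\end{lemme}

\begin{proof}
Write $\widehat G=\bigcap_nO_n$, where the $O_n$ are decreasing open subsets of a compact Hausdorff space $\Sigma$. Let $V_1$ be the interior of $W_0$. Given that $\Phi_n(1)\in V_n$, choose an open $V_{n+1}$ with $1\in V_{n+1}\subseteq W_0$ such that
\begin{itemize}
\item $\Phi_n(V_{n+1})\subseteq V_n$, and
\item for all $i\leq n$, the closure in $\Sigma$ of $\Phi_i\circ\dots\circ\Phi_n(V_{n+1})$ is contained in $O_n$.
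\end{itemize}
Fix a non-principal ultrafilter, and let $x_i\in\Sigma$ be the limit along it of $\Phi_i\circ\dots\circ\Phi_m(1)$ as $m\to\infty$. Then $x_i\in O_n$ for all $n\geq i$, so $x_i\in\widehat G$. It follows that $x_i\in W_0$ and, by continuity, that $x_i=\Phi_i(x_{i+1})$.
\end{proof}

\begin{lemme}\label{dudley}
Every homomorphism $\chi$ from a virtually complete group $G$ to $\Z$ has open kernel.
\end{lemme}

\begin{proof}
If not, apply Lemma \ref{nested} to $\Phi_n(y)=c_ny^{k_n}$. Here $c_n\in V_n\cap G$ has $\chi(c_n)\neq0$, and $k_n>2|\chi(c_n)|$ is a multiple of $\kappa$. The solutions lie in $G$ and satisfy $\chi(x_n)=\chi(c_n)+k_n\chi(x_{n+1})$. So $|\chi(x_n)|>|\chi(x_{n+1})|$ for all $n$, which is impossible.
\end{proof}

\section{Actions with a contracting element}\label{contr}
\subsection{Discontinuous actions}
Two familiar examples show that a hypothesis on amplitudes is needed.

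\begin{itemize}
\item A connected Lie group acting on hyperbolic $3$-space so that every identity neighbourhood has unbounded orbits.
\end{itemize}
Precompose the standard action of ${\rm SL}_2(\C)$ with a discontinuous field automorphism of $\C$. Such an automorphism is unbounded near $0$, so unipotent matrices close to the identity move $o$ arbitrarily far.

\begin{itemize}
\item A connected Lie group acting on an $\R$-tree with amplitude unbounded on every identity neighbourhood.
\end{itemize}
Extend the $2$-adic valuation to a valuation $v\colon\C^\times\to\Q$ and let ${\rm SL}_2(\C)$ act on the associated $\R$-tree. The amplitude of ${\rm diag}(\lambda,\lambda\inv)$ is $2|v(\lambda)|$, which is unbounded on the rationals near $1$.

\subsection{Directions}
For the rest of Section \ref{contr}, $G$ is a virtually complete group with a non-elementary action on $X$, and $a,A,\pi,C,e$ are as in Definition \ref{contracting}. We first attach to each element a number that records the direction in which it moves $o$.

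\begin{lemme}\label{labels}
There are a function $\theta\colon G\to[0,500]$, a constant $c>0$ and a finite set $E\subseteq G$ with the following properties, where $g^+=\theta(g)$ and $g^-=\theta(g\inv)$.
\begin{enumerate}
\item[(a)] If $(g|h)>c$, then $|g^+-h^+|<1$.
\item[(b)] If $j\in\{100,200,300,400\}$ and $|g|$ is sufficiently large, there is $u\in E$ such that $\sigma=u\inv gu$ satisfies $|\sigma^\pm-j|\leq2$.
\end{enumerate}
\end{lemme}

\begin{proof}
We use three consequences of \eqref{con}:
\begin{gather}
d(\pi p,\pi q)\geq C\quad\Longrightarrow\quad(p|q)\leq d(o,\pi p)+C,\label{c1}\\
(p|\pi p)\geq d(o,\pi p)-C,\label{c2}\\
d(\pi p,\pi q)\leq d(p,q)+C.\label{c3}
\end{gather}
The first follows from the triangle inequality and the second by taking $q=o$. The third follows by adding \eqref{con} to the same inequality with $p$ and $q$ exchanged.

Let $\pi(eA)$ lie within distance $B_0$ of $o$, and put $B=B_0+2C+|e|$. Suppose that $q=\pi(e\inv p)$ satisfies $d(o,q)>B$. By \eqref{c2},
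$$
(eq|p)\geq(q|e\inv p)-|e|>B_0+C.
$$
So \eqref{c1} gives $d(\pi(eq),\pi p)<C$, whence $d(o,\pi p)\leq B_0+C$.

Now choose $N_0$ with $N_0\|a\|>2(B_0+C)$, and put $e_i=a^{iN_0}e$ for $i=1,2,3$. By the above and equivariance, if $d(o,\pi(e_i\inv p))>B$, then $\pi p$ is within $B_0+C$ of $a^{iN_0}o$. For a given $p$, this happens for at most one $i$. Applying this to $p=go$ and $p=g\inv o$, and using \eqref{c3}, we find for each $g\in G$ an $i$ such that $\rho=e_i\inv ge_i$ satisfies
$$
d(o,\pi(\rho^{\pm1}o))\leq B':=B+C+\max_i|e_i|.
$$

Choose $N$ with $N\|a\|\geq B'$. Define $\nu(g)\in\Z$ by $\pi(go)=a^{\nu(g)}o$, and put
$$
\theta(g)=\min\{500,\,|\nu(g)|/N\},\qquad c=500N|a|+C.
$$
If $\theta(h)\geq\theta(g)+1$, then $|\nu(g)|\leq500N$ and $|\nu(g)-\nu(h)|\geq N$. Hence $(g|h)\leq c$ by \eqref{c1}, which proves (a).

For (b), let $\rho$ be as above and put $b=a^{jN}$. Since $|\nu(\rho^{\pm1})|\leq N$, we have $|\theta(b\rho^{\pm1})-j|\leq1$. If $|g|$ is large, then $(b\rho^{\pm1}b\inv|b\rho^{\pm1})\geq|\rho|-2|b|>c$. By (a), $\sigma=b\rho b\inv$ is as required. So we may let $E$ consist of the twelve elements $e_ia^{-jN}$.
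\end{proof}

We call $g^+$ and $g^-$ the \emph{labels} of $g$. A product $g_1\cdots g_r$ is \emph{reduced} if $|g_i|>2c$ for all $i$ and $|g_i^--g_{i+1}^+|\geq3$ for all $i<r$.

\begin{lemme}\label{reduced}
If $g=g_1\cdots g_r$ is reduced, then $|g^+-g_1^+|<1$, $|g^--g_r^-|<1$, $|g|\geq|g_1|$, and
$$
|g|\geq|g_1\cdots g_i|+|g_{i+1}\cdots g_r|-2c\qquad(1\leq i<r).
$$
\end{lemme}

\begin{proof}
We use induction on $r$. Put $u=g_1\cdots g_i$ and $v=g_{i+1}\cdots g_r$. By induction $|u^--v^+|>1$, so $(u\inv|v)\leq c$. This is the displayed inequality. For $i=1$, it gives $|g|\geq|g_1|$, since $|v|\geq|g_2|>2c$. It also gives $(g|g_1)\geq|g_1|-c>c$, whence $|g^+-g_1^+|<1$. The estimate for $g^-$ is symmetric.
\end{proof}

The next lemma is our only control over powers in which there is cancellation. Its proof is the record time argument used by A.~Karlsson \cite{karlsson} to construct horofunctions.

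\begin{lemme}\label{powers}
If $k\geq1$ and both $|u|$ and $|u^k|$ exceed $2c$, then $|\theta(u)-\theta(u^k)|<2$.
\end{lemme}

\begin{proof}
Choose $\epsilon>0$ with $k\epsilon<\min\{|u|,|u^k|\}-2c$. The sequence $|u^n|+n\epsilon$ tends to infinity, so at some $n\geq k$ it is at least as large as all its earlier terms. For $j\in\{1,k\}$, we then have $|u^n|-|u^{n-j}|\geq-j\epsilon$, and so
$$
(u^j|u^n)\geq\tfrac12(|u^j|-j\epsilon)>c.
$$
Thus $\theta(u)$ and $\theta(u^k)$ are both at distance less than $1$ from $\theta(u^n)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate. We prove the remaining one for virtually complete groups.

\begin{thm}\label{main2}
Let $G$ be a virtually complete group with a non-elementary action with a contracting element. Suppose that, for some identity neighbourhood $W$, the set $\{\|g\| : g\in W\}$ is not dense in any half-line. Then $|\cdot|$ is bounded on some identity neighbourhood.
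\end{thm}

Assume for a contradiction that $|\cdot|$ is unbounded on every identity neighbourhood. Let $\Lambda$ be the closure of $\{\|g\| : g\in W\}$. Fix a closed identity neighbourhood $W_0$ in $\widehat G$ with $W_0^2\cap G\subseteq W$. We first produce elements that are close to $1$ and have controlled length and labels.

\begin{lemme}\label{small}
There is a constant $n_0$ with the following property. For all $i,j\in\{100,200,300,400\}$, there are arbitrarily large $D$ such that every identity neighbourhood contains some $g\in G$ with
$$
D\leq|g|\leq D+n_0,\qquad|g^+-i|\leq3,\qquad|g^--j|\leq3.
$$
\end{lemme}

\begin{proof}
Let $B_n=\{g\in G:|g|\leq n\}$. The Baire space $\widehat G$ is covered by countably many translates of these sets, so some $B_n$ is somewhere dense. Then the closure of $B_{2n}\supseteq B_nB_n\inv$ contains an identity neighbourhood $U$.

Take $g_0\in U\cap G$ of arbitrarily large length. Every identity neighbourhood contains an element $g_0b\inv$ with $b\in B_{2n}$, and its length is within $2n$ of $|g_0|$. Now conjugate by elements of the finite set $E$. By Lemma \ref{labels}(b), every identity neighbourhood contains an element $\sigma_j$ whose labels are within $2$ of $j$ and whose length is within $n_1=2n+2\max_{u\in E}|u|$ of $|g_0|$.

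This settles the case $i=j$. If $i\neq j$, use the reduced product $\sigma_i\sigma_j$, whose length is within $2n_1+2c$ of $2|g_0|$.
\end{proof}

Consequently, we can fix $m>4c$ such that every identity neighbourhood contains elements $s,t,f$ with lengths in $(4c,m]$ and
\begin{equation}\label{stf}
|s^\pm-100|\leq3,\qquad|t^\pm-200|\leq3,\qquad|f^+-400|\leq3,\qquad|f^--300|\leq3.
\end{equation}
Say that $y\in G$ is \emph{long} if $|y|\geq10m$. A label is \emph{near} $j$ if it is at distance less than $10$ from $j$, and $y$ \emph{avoids} $j$ if neither of its labels is near $j$. As with the Schottky sets of \cite{gouezel}, the point will be that an element has only two labels, and so can cancel against at most two of our constants.

\begin{lemme}\label{word}
Let $s,t$ be as above, and let $k\geq2$ and $l\geq4k$. Let $y$ be long and put $z=(ys)^k(yt)^{l-1}y$.
\begin{enumerate}
\item[(a)] If $|z|>4m$, then $|z^+-y^+|<5$ or $|z^--y^-|<5$.
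\item[(b)] If $y$ avoids $200$, then $|z|\geq|y|$ and $\big||z|-l\|yt\|\big|\leq3k\|yt\|$.
\item[(c)] If $y$ avoids $100$, then $|z|\geq|y|$ and $|z^+-y^+|<2$. Moreover,
$$
|z^--y^-|<5\qquad\text{or}\qquad\big||z|-k\|ys\|\big|\leq3m.
$$
\item[(d)] If $y$ avoids both $100$ and $200$, then $|z^\pm-y^\pm|<1$.
\end{enumerate}
\end{lemme}

\begin{proof}
Write $z=QP$, where $Q=(ys)^k$ and $P=(yt)^{l-1}y$. We claim that
\begin{equation}\label{pieces}
|Q|>2m\ \Longrightarrow\ |Q^+-y^+|<4,\qquad\qquad|P|>2m\ \Longrightarrow\ |P^\pm-y^\pm|<4.
\end{equation}
Suppose $|P|>2m$. Then $Pt=(yt)^l$ has length greater than $m$, and both $(Pt|P)$ and $(yt|y)$ exceed $c$. Lemmas \ref{labels}(a) and \ref{powers} give $|P^+-y^+|<1+2+1$. The same argument applies to $P\inv=(y\inv t\inv)^{l-1}y\inv$ and to $Q$. This proves \eqref{pieces}.

(a) We have $(z|Q)+(z\inv|P\inv)=|z|$, so one of the two terms exceeds $2m$. If it is the first, then $|Q|>2m$ and $|z^+-Q^+|<1$. If it is the second, then $|P|>2m$ and $|z^--P^-|<1$. Now apply \eqref{pieces}.

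(b) Put $u=yt$. All the products $y\cdot t\cdots y\cdot t$ are reduced, so $|u|\geq|y|+|t|-2c$ and $|u^{i+j}|\geq|u^i|+|u^j|-2c$. It follows that
\begin{equation}\label{almost}
i\|u\|\leq|u^i|\leq i\|u\|+2c\quad(i\geq1),\qquad\qquad\|u\|\geq|y|.
\end{equation}
Hence $|P|$ is within $2m$ of $l\|u\|$, while $|Q|\leq k(|y|+m)\leq2k\|u\|$. Since $2m\leq k\|u\|$, this gives the second assertion. The first follows, as $|z|\geq(l-3k)\|u\|$.

(c) Now \eqref{almost} holds for $u=ys$. If $|P|>2m$, then $|s^--P^+|\geq3$ by \eqref{pieces}, so the product $z=y\cdot s\cdots y\cdot s\cdot P$ is reduced. Thus $|z|\geq|y|$, $|z^+-y^+|<1$ and $|z^--y^-|<5$.

If $|P|\leq2m$, then $|z|$ is within $3m$ of $k\|ys\|$, and $|z|\geq k|y|-2m\geq|y|$. Also $(z|Q)\geq|Q|-2m>c$, and $Q$ is a reduced product beginning with $y$. So $|z^+-y^+|<2$.

(d) In this case $z$ is a reduced product of the elements $y$, $s$ and $t$.
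\end{proof}

Define
$$
\Omega=\{g\in G: g\text{ is long and avoids }400\}.
$$
The next proposition supplies the equations. A solution that is short at some stage is driven into $\Omega$. Once there, it can neither leave, nor grow quickly, nor be short.

\begin{prop}\label{step}
For every $R>0$ and every identity neighbourhood $V\subseteq\widehat G$, there are a constant $K$ and a continuous map $\Phi\colon\widehat G\to G$ with $\Phi(1)\in V$ such that the following hold whenever $y\in W_0\cap G$ and $x=\Phi(y)$.
\begin{enumerate}
\item[(A)] If $|x|\leq R$ or $x\in\Omega$, then $y\in\Omega$.
\item[(B)] If $x\in\Omega$, then $|x|>R$.
\item[(C)] If $x\in\Omega$ or $y\notin\Omega$, then $|y|\leq|x|+K$.
\end{enumerate}
\end{prop}

\begin{proof}
The complement of $\Lambda$ in $[0,\infty)$ is open and unbounded. So we can choose $L\geq20m$ and $0<\eta<1$ such that $[(1-\eta)L,(1+\eta)L]$ is disjoint from $\Lambda$. We then choose $L'\geq10L/\eta$ outside $\Lambda$. Put $R'=R+m+n_0$.

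Let $D$ be one of the numbers provided by Lemma \ref{small} for $(i,j)=(300,400)$. Let $k$ and $l$ be the least multiples of $\kappa$ with $k\geq D/L'$ and $l\geq D/L$. As $D\to\infty$,
$$
\frac Dk\to L',\qquad\qquad\frac D{l\pm3k}\to\frac L{1\pm3L/L'}\in\big((1-\eta)L,(1+\eta)L\big).
$$
We may therefore fix $D$ so large that $k\geq2$, $l\geq4k$,
\begin{equation}\label{big}
D-R'>11m(k+l),
\end{equation}
and, for all $\lambda\in\Lambda$ and all $r\in[D-R',D+R']$,
\begin{equation}\label{gap}
|r-l\lambda|>3k\lambda\qquad\text{and}\qquad|r-k\lambda|>3m.
\end{equation}

Only now do we choose the constants. Take $s,t,f$ as in \eqref{stf}, and take $h\in G$ with
$$
D\leq|h|\leq D+n_0,\qquad|h^+-300|\leq3,\qquad|h^--400|\leq3.
$$
We choose all four so close to $1$ that $s,t\in W_0$ and that the map
$$
\Phi(y)=h\inv\,(ys)^k(yt)^{l-1}y\,f\inv
$$
satisfies $\Phi(1)\in V$. As $\kappa$ divides $k$ and $l$, this map takes all of $\widehat G$ into $G$. Put $K=10m+|h|+|f|$.

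Let $y\in W_0\cap G$ and $x=\Phi(y)$, and put
$$
z=hxf=(ys)^k(yt)^{l-1}y.
$$
Note that $\|ys\|$ and $\|yt\|$ belong to $\Lambda$. Also, $|z|\leq(k+l)(|y|+m)$. So, by \eqref{big}, $y$ is long whenever $|z|\geq D-R'$.

\emph{Suppose $y\notin\Omega$.} If $y$ is long, one of its labels is near $400$. Then $y$ avoids $100$ or $200$, and $|y|\leq|z|$ by Lemma \ref{word}. Whether or not $y$ is long, we get $|y|\leq|x|+K$.

\emph{Suppose $|x|\leq R$.} Then $|z|\in[D-R',D+R']$, so $y$ is long. By Lemma \ref{word}(b) and \eqref{gap},
\begin{equation}\label{200}
\text{one of the labels of $y$ is near }200.
\end{equation}
Moreover $(z|h)\geq D-R-m>c$, so $|z^+-300|<4$. If the other label of $y$ were near $400$, then $y$ would avoid $100$. Lemma \ref{word}(c) would then show that $y^+$ is near $300$, which is impossible. Hence $y\in\Omega$.

\emph{Suppose $x\in\Omega$.} Then $h\cdot x\cdot f$ is reduced, so $|z|\geq D$ and $|z^\pm-300|<4$. Thus $y$ is long and, by Lemma \ref{word}(a), one of its labels is near $300$. The other is not near $400$, by Lemma \ref{word}(d). So $y\in\Omega$. Furthermore, $y$ avoids $100$ or $200$, whence $|y|\leq|z|\leq|x|+K$.

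This proves (A) and (C). For (B), suppose that $x\in\Omega$ and $|x|\leq R$. By \eqref{200} and the preceding paragraph, one label of $y$ is near $200$ and the other is near $300$. So $y$ avoids $100$, and Lemma \ref{word}(c) shows that it is $y^+$ that is near $300$. Then $y^-$ is near $200$, whereas $|z^--300|<4$. The last alternative of Lemma \ref{word}(c) must therefore hold, and this contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $R_1=1$. Given $R_n$ and the neighbourhood $V_n$ prescribed by Lemma \ref{nested}, let $\Phi_n$ and $K_n$ be given by Proposition \ref{step}, and put $R_{n+1}=R_n+K_n+1$. We obtain $x_n\in W_0$ with $x_n=\Phi_n(x_{n+1})$, and all the $x_n$ lie in $G$.

By (A), either $x_n\in\Omega$ for all large $n$, or $x_n\notin\Omega$ for all $n$. In both cases, (C) gives $|x_{n+1}|\leq|x_n|+K_n$ for all large $n$. So $|x_n|-R_n$ eventually decreases by at least $1$ at every step, and hence $|x_n|\leq R_n$ for all large $n$. For such $n$, we have $x_{n+1}\in\Omega$ by (A), and also $|x_{n+1}|\leq R_{n+1}$. This contradicts (B).
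\end{proof}

\section{Actions on complexes}\label{complexes}
\subsection{Proof of Theorem \ref{shapes}}
Again we prove a slightly more general statement.

\begin{thm}\label{shapes2}
Let a virtually complete group $G$ act by automorphisms on a CAT(0) complex $X$ with finitely many shapes, with no finite orbit in $\partial X$. If $X$ is Gromov hyperbolic or $G$ contains a contracting isometry, then an open subgroup fixes a point and $\|\cdot\|$ is locally constant.
\end{thm}

\begin{proof}
Passing to the barycentric subdivision, we may assume that $X$ is simplicial and that distinct vertices of a simplex lie in distinct orbits. As there are finitely many shapes, the barycentric coordinate functions are uniformly Lipschitz. Every point $p$ has a coordinate at least $1/(1+\dim X)$, say at the vertex $v$. So there is $\epsilon>0$, independent of $p$, such that $d(p,gp)<\epsilon$ implies that $gp$ has positive coordinates at both $v$ and $gv$. This forces $gv=v$.

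We may assume that $G$ has unbounded orbits. If $X$ is hyperbolic, the action is then of general type, by Gromov's classification. So in both cases it is non-elementary with a contracting element. By Theorems \ref{bridson} and \ref{main2}, there are an identity neighbourhood $U$ and a number $n$ with $|g|\leq n$ for all $g\in U$.

Choose $J>(2n/\epsilon)^2$ and an identity neighbourhood $V$ with $V^J\subseteq U$. For $0\leq j\leq J$, let $p_j$ and $r_j$ be the circumcentre and circumradius of $V^jo$. Then $r_0\leq\dots\leq r_J\leq n$, so $r_{j+1}^2-r_j^2\leq n^2/J$ for some $j<J$. For $g\in V$, the set $gV^jo$ has circumcentre $gp_j$ and circumradius $r_j$, and it lies within distance $r_{j+1}$ of $p_{j+1}$. The CAT(0) inequality gives
$$
d(gp_j,p_{j+1})^2\leq r_{j+1}^2-r_j^2.
$$
Applying this to $g$ and to $1$, we get $d(gp_j,p_j)<\epsilon$. So $V$ fixes a vertex, as does the open subgroup that it generates.

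Let $Y\neq\emptyset$ be the set of points with open stabiliser. It is invariant and convex. It is also closed. Indeed, if $p'$ is close enough to $p$, then the smallest simplex containing $p'$ contains $p$, and is fixed pointwise by the stabiliser of $p'$.

Let $g\in G$. The projection to $Y$ is equivariant and does not increase distances. So, by Theorem \ref{bridson}, some $p\in Y$ satisfies $d(p,gp)=\|g\|$, and hence $d(p,g^2p)=2\|g\|$. Every $h$ sufficiently close to $g$ agrees with $g$ on $p$ and $gp$. Then $d(p,h^2p)=2d(p,hp)$, so $p$ is fixed by $h$ or lies on an axis of $h$. Therefore $\|h\|=d(p,hp)=\|g\|$.
\end{proof}

\subsection{Proof of Theorem \ref{cube}}
On a tree, the amplitude of an automorphism $g$ without inversion can be computed from $q,gq,g^2q$ for any vertex $q$. This formula of Alperin and Bass \cite{ab} is the tool used in \cite{rosendal} to prove continuity. We need a substitute in higher dimension.

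\begin{lemme}\label{majority}
For every $d\geq1$ there is $M$ with the following property. Let $g,h$ be automorphisms of a CAT(0) cube complex of dimension at most $d$, and let $q$ be a vertex with $g^jq=h^jq$ for $0\leq j\leq M$. Then $\|g\|_1=\|h\|_1$.
\end{lemme}

\begin{proof}
Put $N=(4d)!$, $r=2(N+d)$ and $M=N+2r$, and write $q_j=g^jq$. We regard halfspaces as sets of vertices and write $H^*$ for the complement of $H$.

Orient each hyperplane towards the side that contains the majority of $q_0,\dots,q_{2r}$. Any two of the chosen halfspaces intersect, and all but finitely many contain $q$. So they define a vertex $p$. Likewise, $g^Np$ is the majority vertex of $q_N,\dots,q_M$. It suffices to show that
\begin{equation}\label{formula}
N\|g\|_1=d_1(p,g^Np),
\end{equation}
where $d_1$ is the graph metric, since the right-hand side depends only on $q_0,\dots,q_M$.

Let $H$ be a halfspace containing $g^Np$ but not $p$. We claim that $g^NH\subseteq H$. Below, a translate means a translate by a power of $g$.

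Suppose first that some translate of $H$ is strictly contained in $H$. Then $H$ contains $q_j$ for all $j$ far enough in one direction, and for no $j$ far enough in the other. So any two translates of $H$ intersect, and so do any two translates of $H^*$. Since $H,gH,\dots,g^dH$ are not pairwise transverse, $g^iH$ and $H$ are nested for some $1\leq i\leq d$. Hence $g^NH$ and $H$ are nested. But $H\subseteq g^NH$ would imply $p\in H$, so the claim holds.

Suppose now that no translate of $H$ is strictly contained in $H$. We cannot have both $g^iH\subsetneq H^*$ and $g^jH^*\subsetneq H$, as then $g^{i+j}H\subsetneq H$. So we may choose $H'\in\{H,H^*\}$ that strictly contains no translate of its complement. Two distinct translates of $H'$ containing $q$ are then transverse, so there are at most $d$ such translates.

On the other hand, $q\in g^{-j}H'$ for at least $r+1-N$ values of $j\in[0,2r]$. Thus $H'$ has only finitely many translates, and their number $n$ satisfies
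$$
r+1-N\leq d\,(2r/n+1).
$$
This gives $n<4d$, so $g^NH=H$. That is impossible, as $H$ contains $g^Np$ but not $p$. The claim is proved.

By the claim and its translates, the sequence $(g^{jN}p)_{j\in\Z}$ crosses each hyperplane at most once. So $d_1(p,g^{jN}p)=j\,d_1(p,g^Np)$ for $j\geq1$, which proves \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
(1) We prove this for every virtually complete $G$. We may assume that $G$ has no finite orbit in $X\cup\partial X$. Take a finite index subgroup $G_1$ and a product $X_1\times\dots\times X_r$ as in Theorem \ref{structure}(a). Theorem \ref{shapes2} applies to the action of $G_1$ on each factor. So an open subgroup $K$ of $G_1$ fixes a point of the product. By Lemma \ref{closure}, $\overline K$ is open in $G$ and has a finite orbit in $X$. It therefore fixes a point.

(3) We first show that some open subgroup $U\leq G$ has a finite orbit in $\overline X$. If $G$ itself does not, let $G_1$ and $X'$ be the finite index subgroup and the complex given by Theorem \ref{structure}(b). By (1), an open subgroup $K$ of $G_1$ fixes a point of $X'$, and so has a finite orbit of vertices in $X'$. By Lemma \ref{closure}, we may take $U=\overline K$.

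By Theorem \ref{structure}(c), a finite index subgroup $U_1\leq U$ has a homomorphism to $\Z^r$ with locally elliptic kernel. Since $U_1$ is virtually complete, this kernel is open in $U_1$ by Lemma \ref{dudley}. By Lemma \ref{closure}, its closure is open in $G$ and locally elliptic.

(2) Let $H\leq G$ be open and locally elliptic, let $g\in G$, and let $M$ be given by Lemma \ref{majority}. If $h$ is sufficiently close to $g$, then $g^{-j}h^j\in H$ for all $0\leq j\leq M$. These finitely many elements have a common fixed point, and so fix a vertex $q$ of the cubical subdivision. Subdivision preserves the dimension and doubles $\|\cdot\|_1$. So Lemma \ref{majority} gives $\|h\|_1=\|g\|_1$.
\end{proof}

\section{Further results}\label{further}
D.~Macpherson and S.~Thomas \cite{mt} showed that a Polish group with a comeagre conjugacy class is not a non-trivial free product with amalgamation. Rosendal \cite{rosendal} observed that Conjecture \ref{conj} would yield fixed points on trees for the elements of connected groups, and of groups with merely a dense conjugacy class. We obtain this in every dimension.

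\begin{cor}
Let $G$ be a \v Cech-complete group that is connected or has a dense conjugacy class. In every action of $G$ on a finite-dimensional CAT(0) cube complex, each element fixes a point. If $G$ is connected, so does each finitely generated subgroup.
\end{cor}

\begin{proof}
The function $\|\cdot\|_1$ is locally constant and conjugation invariant, so it is identically $0$. Since $\|\cdot\|\leq\|\cdot\|_1$, every element fixes a point by Theorem \ref{bridson}. A connected group has no proper open subgroup, so the last statement follows from Theorem \ref{cube}(3).
\end{proof}

Dudley's theorem itself takes the following form, which is immediate from Theorem \ref{cube}(3).

\begin{cor}
Let $\Gamma$ act with finite point stabilisers on a finite-dimensional CAT(0) cube complex. Every homomorphism from a \v Cech-complete group to $\Gamma$ maps some open subgroup onto a locally finite group. If $\Gamma$ is torsion-free, the kernel is open.
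\end{cor}

Theorem \ref{main} also applies to infinite-dimensional spaces.

\begin{itemize}
\item On a CAT(0) cube complex of any dimension, $\|\cdot\|_1$ takes values in $\frac12\Z$, by a theorem of F.~Haglund \cite{haglund}. So if a \v Cech-complete group acts non-elementarily with a contracting element on the $1$-skeleton, some identity neighbourhood has bounded orbits.
\item The plane Cremona group ${\rm Bir}(\mathbb P^2_\C)$ acts on an infinite-dimensional hyperbolic space, with $\cosh|f|=\deg f$ and with $\|f\|$ equal to the logarithm of the dynamical degree. J.~Blanc and S.~Cantat \cite{blanc} showed that the dynamical degrees form a well-ordered set. So a homomorphism from a \v Cech-complete group to ${\rm Bir}(\mathbb P^2_\C)$ with non-elementary image has bounded degree on some identity neighbourhood.
\end{itemize}

Our method needs a contracting element on each factor. It says nothing about irreducible Euclidean buildings of dimension at least two, and it does not settle the conjecture of M\"oller and Varghese for general CAT(0) spaces. The next case seems to be the following.

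\begin{prob}
Let a completely metrisable group act by automorphisms on a CAT(0) complex with finitely many shapes. Must it have an open subgroup all of whose elements fix a point?
\end{prob}

\end{document}
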